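\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Geodesics and sets of homology classes]{A short proof of the equidistribution of geodesics on sets of homology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petridis and Risager showed that the proportion of prime closed geodesics on a compact hyperbolic surface with homology in a given set tends to the density of that set, measured in a suitable Euclidean norm. We give a short proof that starts from the Selberg trace formula. It needs no analytic perturbation theory, no rate in the Gaussian approximation, no truncation of the homology lattice and no partial summation.
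\end{abstract}

\maketitle

\section{Introduction}

Consider a compact Riemann surface $M=\Gamma\backslash\HH$ of genus $g>1$, with its metric of curvature $-1$. The number $\pi(T)$ of oriented prime closed geodesics $\gamma$ of length $l_\gamma\le T$ obeys the prime geodesic theorem of Huber \cite{Hu} and Selberg,
\begin{equation}\label{pgt}
\pi(T)\sim e^T/T\qquad\text{as }T\to\infty .
\end{equation}
Fix a basis of $H_1(M,\Z)$, and write $\phi:\Gamma\to\Z^{2g}$ for the homology class in this basis. For $A\subseteq\Z^{2g}$ put
\[
\pi_A(T)=\#\{\gamma\text{ prime}: l_\gamma\le T,\ \phi(\gamma)\in A\}.
\]
Let $\omega_1,\dots,\omega_{2g}$ be the real harmonic $1$-forms with $\phi(\gamma)=(\int_\gamma\omega_1,\dots,\int_\gamma\omega_{2g})$. Their Gram matrix $N=(\int_M\omega_i\wedge *\omega_j)$ is positive definite, so
\[
\norm{x}_M=\inprod{x}{N^{-1}x}^{1/2}
\]
is a norm on $\R^{2g}$. The asymptotic density of $A$ with respect to this norm is
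\[
d(A)=\lim_{R\to\infty}\frac{\#\{\alpha\in A:\norm{\alpha}_M\le R\}}{\#\{\alpha\in \Z^{2g}:\norm{\alpha}_M\le R\}},
\]
when the limit exists. We reprove the main theorem of \cite{PR}, with the same norm.

\begin{theorem}[Petridis--Risager]\label{main}
For every $A\subseteq\Z^{2g}$ such that $d(A)$ exists,
\[
\frac{\pi_A(T)}{\pi(T)}\to d(A)\qquad\text{as }T\to\infty .
\]
\end{theorem}

\begin{remark}
We use \eqref{pgt}, the trace formula \eqref{trace}, and three textbook facts about the Laplacian: the min-max principle, Weyl's law and the Poincar\'e inequality. No earlier result on the distribution of geodesics in homology is assumed. Three observations make the proof short.
\begin{enumerate}
\item \emph{An upper bound suffices}, because the complement of $A$ also has a density. We may therefore replace $\pi_A$ by a majorant, and we choose one whose Fourier transform is exactly the geodesic sum in the trace formula. There is then no need to estimate iterated geodesics, to handle a sharp cutoff, or to remove weights by partial summation as in \cite[Theorem 2.8]{PR}.
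\item \emph{Pointwise limits suffice}, because the majorant is non-negative and its total mass converges. This replaces the truncation at height $\sqrt T\log T$, the Cauchy--Schwarz argument and the quantitative Gaussian approximation of \cite[Proposition 2.5, Lemmas 2.6, 2.7 and 2.10]{PR}.
\item \emph{The leading term of the smallest twisted eigenvalue suffices}, since no rate is wanted. We find it by pairing the eigenvalue equation with the constant function, and never differentiate an eigenvalue.
\end{enumerate}
\end{remark}

\begin{remark}
Counting geodesics in a homology class by the trace formula with characters goes back to Phillips and Sarnak \cite{PS} and to Katsuda and Sunada \cite{KS}. So does the quadratic behaviour of the smallest eigenvalue, which we reprove in Lemma \ref{spectrum}. The rescaling of characters by $\sqrt T$ follows Sharp \cite{Sh}; see also Rousseau-Egele \cite{RE}. The plan of comparing with a Gaussian and averaging it over $A$ is that of \cite{PR}, where positivity is already used to control large homology classes. Observation (ii) is Scheff\'e's lemma \cite{Sc}. Test functions that cancel the weight in the trace formula are a known device for untwisted counting; compare \cite{Ma}. What is offered here is the shorter route obtained by combining these tools.
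\end{remark}

\begin{remark}
Collier and Sharp \cite{CS} independently proved the theorem in greater generality, for transitive Anosov flows whose measure of maximal entropy has zero winding cycle. That approach rests on limit theorems for periodic orbits in homology classes (see \cite{La,Sh}), which come from symbolic dynamics and the thermodynamic formalism. Our argument uses none of this, but it is confined to constant curvature. Sets of density zero are studied further by Everitt and Sharp \cite{ES}.
\end{remark}

\section{Counting closed geodesics with characters}

Let $K=[-\frac12,\frac12]^{2g}$. For $\theta\in K$ consider the character $\chi_\theta(\gamma)=e^{2\pi i\inprod{\phi(\gamma)}{\theta}}$ of $\Gamma$. Let
\[
0\le\lambda_0(\theta)\le\lambda_1(\theta)\le\cdots
\]
be the eigenvalues of the Laplacian on functions $f$ on $\HH$ with $f(\gamma z)=\chi_\theta(\gamma)f(z)$. Since $M$ is connected, $\lambda_0(0)=0<\lambda_1(0)$. Write $\lambda_j(\theta)=\frac14+r_j(\theta)^2$.

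The Selberg trace formula (\cite{Se}, \cite[Chapter 3]{He}) states that for even $k\in C_c^\infty(\R)$ and $h(r)=\int_\R k(t)e^{irt}\,dt$,
\begin{equation}\label{trace}
\sum_{\gamma\text{ prime}}\sum_{m\ge1}\frac{\chi_\theta(\gamma)^m\,l_\gamma\,k(ml_\gamma)}{2\sinh(ml_\gamma/2)}
=\sum_{j\ge0}h(r_j(\theta))-(g-1)\int_\R h(r)\,r\tanh(\pi r)\,dr .
\end{equation}

\subsection{The twisted eigenvalues}
Let $\mu$ be the hyperbolic area divided by its total mass $4\pi(g-1)$. All $L^2$ norms and inner products on $M$ refer to $\mu$. For $\theta\in\R^{2g}$ put
\[
\Omega_\theta=2\pi\sum_{j}\theta_j\omega_j,\qquad
Q(\theta)=\int_M\abs{\Omega_\theta}^2d\mu=\frac{\pi}{g-1}\inprod{\theta}{N\theta}.
\]

\begin{lemma}\label{spectrum}
Each $\lambda_j$ is continuous on $K$. Moreover:
\begin{enumerate}
\item $\sum_{j}(1+\lambda_j(\theta))^{-2}$ is bounded on $K$;
\item $\lambda_0(\theta)=Q(\theta)+O(\abs\theta^3)$ as $\theta\to0$;
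\item $\lambda_0(\theta)\gg\abs\theta^2$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f(z)=u(z)\exp(i\int_{z_0}^z\Omega_\theta)$, with $z_0\in\HH$ fixed. Then $f$ transforms by $\chi_\theta$ exactly when $u$ is a function on $M$. We have $\abs f=\abs u$ and $\abs{df}=\abs{D_\theta u}$, where $D_\theta u=du+iu\Omega_\theta$. So the $\lambda_j(\theta)$ are the eigenvalues of $D_\theta^*D_\theta$, and
\[
\lambda_j(\theta)^{1/2}=\min_{\substack{V\subset C^\infty(M)\\ \dim V=j+1}}\ \max_{\substack{u\in V\\ \norm u_2=1}}\norm{D_\theta u}_2 .
\]
As $D_\theta u-D_{\theta'}u=iu\Omega_{\theta-\theta'}$, it follows that
\begin{equation}\label{lip}
\abs{\lambda_j(\theta)^{1/2}-\lambda_j(\theta')^{1/2}}\ll\abs{\theta-\theta'},
\end{equation}
uniformly in $j$. This gives continuity. With Weyl's law it also gives $1+\lambda_j(\theta)\gg1+\lambda_j(0)\gg1+j$, and hence (i).

Let $u$ be an eigenfunction for $\lambda_0(\theta)$ with $\norm u_2=1$, and let $b=\int u\,d\mu$. The Poincar\'e inequality and \eqref{lip} give
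\[
\norm{u-b}_2\ll\norm{du}_2\le\lambda_0(\theta)^{1/2}+\sup\abs{\Omega_\theta}\ll\abs\theta .
\]
In particular $\abs b\ge\frac12$ for small $\theta$. The harmonic form $\Omega_\theta$ is orthogonal to $du$, so
\[
\lambda_0(\theta)\,b=\inprod{D_\theta u}{D_\theta1}=\int_M u\,\abs{\Omega_\theta}^2d\mu=b\,Q(\theta)+O(\abs\theta^3).
\]
This proves (ii), and also (iii) near $0$, because $Q$ is positive definite.

Finally, if $\lambda_0(\theta)=0$, the corresponding $f$ is a non-zero constant, so $\chi_\theta=1$ and $\theta=0$. Continuity and compactness now give (iii) on the rest of $K$.
\end{proof}

\subsection{A majorant for the counting function}
Fix $\eta>0$ and a smooth function $w:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[\eta,\infty)$. Implied constants may now depend on $w$. The number $\kappa=\int_\R w(v)e^v\,dv$ lies in $[1,e^\eta]$. For $T\ge1$ and $\alpha\in\Z^{2g}$ define
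\[
p_T(\alpha)=\frac{T}{\kappa e^T}\sum_{\substack{\gamma\text{ prime},\ m\ge1\\ m\phi(\gamma)=\alpha}}\frac{w(ml_\gamma-T)}{m},
\qquad
\widehat p_T(\theta)=\sum_{\alpha}p_T(\alpha)e^{2\pi i\inprod\alpha\theta}.
\]
The function $p_T$ is non-negative and finitely supported. Keeping only the terms with $m=1$ and $l_\gamma\le T$ shows that, for every $A\subseteq\Z^{2g}$,
\begin{equation}\label{major}
\pi_A(T)\le e^\eta\,\frac{e^T}{T}\sum_{\alpha\in A}p_T(\alpha).
\end{equation}

\begin{proposition}\label{fourier}
There is a constant $c>0$ such that
\begin{equation}\label{dom}
\abs{\widehat p_T(\theta)}\ll e^{-cT\abs\theta^2}\qquad(\theta\in K,\ T\ge1).
\end{equation}
For each fixed $\xi\in\R^{2g}$,
\begin{equation}\label{lim}
\widehat p_T(\xi/\sqrt T)\to e^{-Q(\xi)}\qquad\text{as }T\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{trace} to the even, smooth, compactly supported function
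\[
k_T(t)=\frac{2\sinh(t/2)}{t}\,w(\abs t-T)
\]
and its transform $h_T$. The left side of \eqref{trace} is then exactly $\kappa e^TT^{-1}\widehat p_T(\theta)$.

Since $2\sinh(t/2)/t=\int_{-1/2}^{1/2}e^{yt}\,dy$, this function dominates all of its derivatives. So $k_T$ and its first four derivatives are $O(e^{\abs t/2}/(1+\abs t))$, uniformly in $T$. Suppose that $\lambda=\frac14+r^2\ge0$, and put $s=\frac12+\abs{\operatorname{Im}r}\in[\frac12,1]$. Integration by parts gives
\[
(1+\lambda)^2\abs{h_T(r)}=\Bigl|\int_\R e^{irt}\bigl(\tfrac54-\partial_t^2\bigr)^2k_T(t)\,dt\Bigr|
\ll\int_0^{T+\eta}\frac{e^{st}}{1+t}\,dt\ll\frac{e^{sT}}{T}.
\]
If $\lambda\le\frac14$ then $\lambda=s(1-s)\le1-s$, and otherwise $s=\frac12$. Hence
\begin{equation}\label{hbound}
Te^{-T}\abs{h_T(r)}\ll(1+\lambda)^{-2}e^{-T\min(\lambda,1/4)} .
\end{equation}
Using this for real $r$ to bound the integral in \eqref{trace}, we obtain
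\begin{equation}\label{spec}
\widehat p_T(\theta)=\frac{T}{\kappa e^T}\sum_{j\ge0}h_T(r_j(\theta))+O(e^{-T/4}).
\end{equation}
By \eqref{hbound} and Lemma \ref{spectrum}(i), the right side is $O(e^{-T\min(\lambda_0(\theta),1/4)})$. Lemma \ref{spectrum}(iii) now gives \eqref{dom}.

Next take $\theta=\xi/\sqrt T$ and let $T\to\infty$. Since $\lambda_1(\theta)\to\lambda_1(0)>0$, the same bounds show that the terms $j\ge1$ contribute $o(1)$ to \eqref{spec}. For $j=0$, Lemma \ref{spectrum}(ii) gives $s\to1$ and
\[
T(1-s)=T\lambda_0(\theta)/s\to Q(\xi).
\]
In the integral $h_T(r_0(\theta))=\int_{-T-\eta}^{T+\eta}k_T(t)e^{(s-1/2)t}\,dt$, the range $t\le T/2$ contributes $O(e^{T/2})$, because $0\le k_T(t)\le e^{\abs t/2}$. In the remaining range put $t=T+v$. This yields
\[
Te^{-T}h_T(r_0(\theta))=e^{-T(1-s)}\int_{-T/2}^{\eta}\frac{1-e^{-T-v}}{1+v/T}\,e^{sv}w(v)\,dv+o(1).
\]
The integrand is $O(e^{v/2})$ and tends to $e^vw(v)$. So the right side tends to $\kappa e^{-Q(\xi)}$, which proves \eqref{lim}.
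\end{proof}

\section{Densities in the homology lattice}

The next lemma uses only \eqref{dom}, \eqref{lim} and the fact that $p_T\ge0$.

\begin{lemma}\label{density}
If $d(A)$ exists, then $\sum_{\alpha\in A}p_T(\alpha)\to d(A)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
For $x\in\R^{2g}$ let $x_T=\lfloor\sqrt T x\rfloor/\sqrt T$, with the integer part taken in each coordinate. Put
\[
F_T(x)=T^g\,p_T(\sqrt T x_T),\qquad A_T=\{x\in\R^{2g}:\sqrt T x_T\in A\}.
\]
Thus $A_T$ is a disjoint union of cubes of volume $T^{-g}$, one for each point of $A$, and $\sum_{\alpha\in A}p_T(\alpha)=\int_{A_T}F_T$.

By Fourier inversion on $K$, Proposition \ref{fourier} and dominated convergence, for every $x$ we have
\[
F_T(x)=\int_{\sqrt TK}\widehat p_T(\xi/\sqrt T)\,e^{-2\pi i\inprod{x_T}{\xi}}\,d\xi
\ \to\ \int_{\R^{2g}}e^{-Q(\xi)}e^{-2\pi i\inprod x\xi}\,d\xi=:G(x).
\]
Here $G(x)=G(0)e^{-\pi(g-1)\norm x_M^2}$ is a Gaussian of integral $1$. Also $\int F_T=\widehat p_T(0)\to1$ by \eqref{lim}. Since $F_T\ge0$, we have $0\le(G-F_T)^+\le G$, and dominated convergence gives
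\[
\int\abs{F_T-G}=2\int(G-F_T)^++\int F_T-\int G\to0 .
\]
It is therefore enough to show that $\int_{A_T}G\to d(A)$.

Let $B=\{x:\norm x_M\le R\}$, with $R>0$ fixed. The cubes that meet the boundary of $B$ have total volume $o(1)$, so
\[
\vol(A_T\cap B)=T^{-g}\,\#\{\alpha\in A:\norm\alpha_M\le R\sqrt T\}+o(1).
\]
Dividing by the same relation for $A=\Z^{2g}$ shows that $\vol(A_T\cap B)\to d(A)\vol(B)$. For $0<y<G(0)$ the set $B_y=\{x:G(x)\ge y\}$ is such a ball, and $\int_0^{G(0)}\vol(B_y)\,dy=\int G=1$. By dominated convergence,
\[
\int_{A_T}G=\int_0^{G(0)}\vol(A_T\cap B_y)\,dy\to d(A). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{pgt}, \eqref{major} and Lemma \ref{density},
\[
\limsup_{T\to\infty}\frac{\pi_A(T)}{\pi(T)}\le e^\eta d(A).
\]
As $\eta>0$ was arbitrary, the upper limit is at most $d(A)$. The complement $A^c$ has density $1-d(A)$, and $\pi_A(T)+\pi_{A^c}(T)=\pi(T)$. So the same bound for $A^c$ shows that the lower limit of $\pi_A(T)/\pi(T)$ is at least $d(A)$.
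\end{proof}

\end{document}
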